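# Vector fields generate the exact chiral forms: irreducibility and characters for vector fields on a torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Billig and Futorny proved that their bounded free field modules over the Lie algebra of vector fields on a torus are irreducible, except for those in the chiral de Rham complex. We determine the vertex algebra generated by the vector fields in this realization. We then find all submodules of the exceptional modules and compute the remaining characters of simple Harish-Chandra modules. We also extend the irreducibility theorem to modules that need not be bounded or weight modules. Finally, we prove that the exact chiral forms of each degree on any smooth connected affine variety form a simple module over the loop algebra of vector fields.

## 1. Introduction

Fix $N\ge1$ and put $d_a=t_a\,\partial/\partial t_a$. Let

$$\mathcal D=\bigoplus_{a=0}^N\mathbb C[t_0^{\pm1},\dots,t_N^{\pm1}]\,d_a,\qquad \mathcal L=\bigoplus_{a=1}^N\mathbb C[t_0^{\pm1},\dots,t_N^{\pm1}]\,d_a .$$

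Thus $\mathcal D=\operatorname{Vect}\mathbb T^{N+1}$, and $\mathcal L$ is the loop algebra of $\operatorname{Vect}\mathbb T^N$.

Billig [B1] constructed an action of $\mathcal D$ on modules over the vertex algebra

$$V=H\otimes G\otimes \mathrm{Vir}.$$

Here $H$ is the algebra $V^+_{Hyp}$ of [BF1], $G$ is the universal affine vertex algebra of $\mathfrak{gl}_N$ at level 1, and $\mathrm{Vir}$ is the universal Virasoro vertex algebra of central charge 0, with generator $\nu$. Put $V'=H\otimes G$, and let $I\in\mathfrak{gl}_N$ be the identity matrix. Throughout, modules over vertex algebras are weak modules: no grading is assumed.

Let $F=\bigoplus_{k\in\mathbb Z}F^k$ be the vertex superalgebra of $N$ pairs of charged fermions. Then $\Omega=H\otimes F$, with its differential $\mathbf d$, is the chiral de Rham complex of $\mathbb T^N$ [MSV]. There is a surjection $\pi:V\to\Omega^0=H\otimes F^0$, whose kernel we denote by $K$. Formulas are recalled in Section 2.

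Call a simple $V$-module **exceptional** if it is isomorphic to $P\otimes F^k$ for some simple $H$-module $P$ and some $k\in\mathbb Z$.

### 1.1. Previously known results

For $\gamma\in\mathbb C^N$, $h\in\mathbb C$ and a finite-dimensional simple $\mathfrak{gl}_N$-module $W$, let

$$L(W,\gamma,h)=H_\gamma\otimes L_{\mathfrak{gl}_N}(W)\otimes L_{\mathrm{Vir}}(h).$$

Here $H_\gamma=q^\gamma H$ is a Fock module and the other two factors are simple highest weight modules. The top of $L(W,\gamma,h)$, that is, the lowest eigenspace of $-d_0$, is a tensor module $T$ over the part of $\mathcal D$ of degree zero in $t_0$. The generalized Verma module induced from $T$ has a unique simple quotient $L(T)$ ([BB]; [BF1, Theorem 3.1]).

* Billig, Molev and Zhang [BMZ] determined $L(T)$ when $N=1$, $h=0$ and $I$ acts on $W$ by a scalar outside $\mathbb Q$.
* The main theorem of Billig and Futorny [BF1, Theorem 9.2] says that $L(W,\gamma,h)$ is simple over $\mathcal D$ unless it is exceptional. This determines $L(T)$ for non-exceptional tops. They show that the exceptional modules $H_\gamma\otimes F^k$ are reducible. They do not determine the composition factors of these modules or the corresponding $L(T)$.
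* Billig and Futorny [BF2] later proved that every simple $\mathcal D$-module with finite-dimensional weight spaces is a module of tensor fields, a module of exact differential forms, or a $GL_{N+1}(\mathbb Z)$-twist of some $L(T)$. So the characters still missing are those of $L(T)$ for exceptional tops.
* In the non-chiral setting, Liu, Lu and Zhao [LLZ] settled irreducibility over $\operatorname{Vect}\mathbb T^N$ for tensor products of arbitrary simple modules over the Weyl algebra and over $\mathfrak{gl}_N$.
* Actions of vector fields on the chiral de Rham complex of a general variety were constructed in [MS] and [B2].

To my knowledge these are the strongest earlier results on the questions treated here.

### 1.2. New results

Let $\mathcal U\subset V$ and $\mathcal U'\subset V'$ be the vertex subalgebras generated by the states whose modes represent $\mathcal D$ and $\mathcal L$, respectively.

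**Theorem A.** *We have $\mathcal U=\pi^{-1}(\mathbb C\mathbf 1\oplus\mathbf d\Omega^{-1})$ and $\mathcal U'=\mathcal U\cap V'$. If $\nu$ acts by zero on a $V$-module, then its $\mathcal D$-submodules and $\mathcal L$-submodules coincide.*

**Theorem B.** *Let $M$ be a non-exceptional simple $V$-module. Suppose that either*

1. *$K$ acts nontrivially on $M$, or*
2. *the commuting operators $I_{(n)}$, $n\ge1$, have a common eigenvector in $M$.*

*Then $M$ is a simple $\mathcal D$-module.*

Condition 2 holds for $L(W,\gamma,h)$, so Theorem B contains the main theorem of [BF1], which we do not use. Theorem B also allows any simple $H$-module, any simple $W$ of finite or infinite dimension, and Whittaker modules. If the Virasoro factor acts nontrivially, condition 1 is automatic. Example 6.1 shows that the conclusion can fail when neither condition holds.

**Theorem C.** *Let $P$ be any simple $H$-module. Put $M^k=P\otimes F^k$, $B^k=\mathbf dM^{k-1}$ and $Z^k=\ker\mathbf d|_{M^k}$. For every $k\in\mathbb Z$ we have $0\ne B^k\subset Z^k\ne M^k$. The nonzero proper submodules of $M^k$, over $\mathcal D$ or over $\mathcal L$, are exactly the subspaces $S$ with*

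$$B^k\subset S\subset Z^k .$$

*In particular, $M^k$ is indecomposable, with simple socle $B^k$ and unique simple quotient $B^{k+1}$.*

For $P=H_\gamma$ we write $M^k_\gamma$ and $B^k_\gamma$, and we let $T^k_\gamma$ be the top of $M^k_\gamma$. A subscript $(\mu,n)$ denotes the weight space on which $(d_1,\dots,d_N)=\mu$ and $-d_0=n$.

**Theorem D.** *The simple modules with exceptional tops are*

$$L(T^k_\gamma)\cong\begin{cases}B^{k+1}_\gamma,&k<N,\\ \mathbb C,&k=N\text{ and }\gamma\in\mathbb Z^N,\\ B^k_\gamma,&\text{otherwise.}\end{cases}$$

*For every $\mu\in\gamma+\mathbb Z^N$,*

$$\sum_{n\ge0}\dim (B^k_\gamma)_{\mu,n}\,\tau^n=
\frac{\displaystyle\sum_{\mathbf n\in\mathbb Z^N,\ |\mathbf n|\ge k}(-1)^{|\mathbf n|-k}\,\tau^{\sum_i n_i(n_i-1)/2}}{\displaystyle\prod_{j\ge1}(1-\tau^j)^{3N}}
-\delta_{\mu,0}\binom{N-1}{k-1}.$$

*Here $|\mathbf n|=n_1+\dots+n_N$, and the binomial coefficient is zero unless $1\le k\le N$.*

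Together with [BF1] and [BF2], this gives the character of every simple $\mathcal D$-module with finite-dimensional weight spaces.

Now let $X$ be a smooth connected affine complex variety of dimension $N$, and let $\Omega(X)$ be the space of global sections of its chiral de Rham complex. A vector field $\xi$ defines an element $\iota_\xi\in\Omega^{-1}(X)$. The loop algebra $\operatorname{Vect}(X)[t_0^{\pm1}]$ acts by $t_0^n\xi\mapsto(\mathbf d\iota_\xi)_{(n)}$.

**Theorem E.** *The elements $\mathbf d\iota_\xi$ generate the vertex algebra $\mathbb C\mathbf 1\oplus\mathbf d\Omega^{-1}(X)$. For every $k\in\mathbb Z$, the space $\mathbf d\Omega^{k-1}(X)$ is the unique simple $\operatorname{Vect}(X)[t_0^{\pm1}]$-submodule of $\Omega^k(X)$.*

## 2. Preliminaries

### 2.1. Free fields

We follow [BF1, Sections 6 and 10]. Write $\partial$ for the translation operator, $\epsilon_a$ for the standard basis of $\mathbb Z^N$, and $A=\mathbb C[q_1^{\pm1},\dots,q_N^{\pm1}]$. As vector spaces,

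$$H=A[\partial^ju^a,\partial^jv^a],\qquad F=\Lambda[\partial^j\varphi^a,\partial^j\psi^a]\qquad(j\ge0,\ 1\le a\le N).$$

Juxtaposition denotes the product in these supercommutative algebras, or the tensor product of elements of different factors. The operator $\partial$ is a derivation of this product, with $\partial q^r=\sum_a r_au^aq^r$. The elements $\varphi^a$ and $\psi^a$ have fermionic degrees $1$ and $-1$. The conformal weight is $0$ for $q^r,\varphi^a$ and $1$ for $u^a,v^a,\psi^a$.

For $b\in\{u^a,v^a,\varphi^a,\psi^a\}$ and $j\ge0$, the mode $b_{(-j-1)}$ is multiplication by $\partial^jb/j!$. The nonzero supercommutators are

$$[v^a_{(m)},u^a_{(-m)}]=m,\qquad[\varphi^a_{(m)},\psi^a_{(-m-1)}]=1 .$$

Moreover $u^a_{(0)}=0$, $v^a_{(0)}=q_a\,\partial/\partial q_a$, and

$$Y(q^s,z)=q^s\exp\Big(\sum_{a,\,j\ge1}\frac{s_a}j\,u^a_{(-j)}z^j\Big)\exp\Big(-\sum_{a,\,j\ge1}\frac{s_a}j\,u^a_{(j)}z^{-j}\Big).\tag{1}$$

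The elements $q^r$ generate the commutative vertex subalgebra $J=A[\partial^ju^a]$.

The map $\pi$ is the identity on $H$, sends $E^{ab}$ to $\varphi^a\psi^b$, and kills $\nu$. Each $F^k$ is a simple $G$-module. It is the tensor product of the level one $\widehat{\mathfrak{sl}}_N$-module $L(\Lambda_{k\bmod N})$ and the Fock module for $I(z)$ with $I_{(0)}=k$ [BF1, Theorem 10.1]. For $N=1$ the first factor is $\mathbb C$.

The differential is $\mathbf d=(\sum_av^a\varphi^a)_{(0)}$. On every $\Omega$-module we have $\mathbf d^2=0$ and $[\mathbf d,b_{(n)}]=(\mathbf db)_{(n)}$. On $\Omega$, it is the odd derivation commuting with $\partial$ such that

$$\mathbf dq^r=\sum_a r_aq^r\varphi^a,\qquad \mathbf du^a=\partial\varphi^a,\qquad\mathbf d\psi^a=v^a,\qquad \mathbf dv^a=\mathbf d\varphi^a=0 .$$

The action of $\mathcal D$ is given by $t_0^jt^rd_a\mapsto D_a(r)_{(j)}$ for $a\ge1$ and $t_0^jt^rd_0\mapsto D_0(r)_{(j+1)}$ [BF1, Theorem 6.3]. Here

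$$D_a(r)=q^rv^a+\sum_pr_pq^rE^{pa},\qquad D_0(r)=D_0'(r)-q^r\nu,$$

$$D'_0(r)=-\omega'_{(-1)}q^r-\sum_{a,b}r_aq^ru^bE^{ab}+\sum_ar_aq^r\partial u^a\in V',$$

and $\omega'$ is the conformal vector of $V'$ used in [BF1]. The relations of $\mathcal D$ hold on $V$ itself, so by the commutator formula they hold on every $V$-module. The fermionic formulas in [BF1, Section 10] can be written as

$$\pi D_a(r)=\mathbf d(q^r\psi^a),\qquad \pi D_0(r)=-\mathbf d\Big(q^r\sum_bu^b\psi^b\Big).\tag{2}$$

### 2.2. Standard facts

For a subspace $C$ of a vertex superalgebra and a vector $y$ of a module, let $C\cdot y$ be the span of all $c_{(n)}y$ with $c\in C$ and $n\in\mathbb Z$.

* **(F1)** A subspace stable under the modes of some states is stable under the modes of the vertex subalgebra that they generate.
* **(F2)** The vector $a_{(m)}b_{(n)}y$ is a finite linear combination of vectors $(a_{(i)}b)_{(j)}y$. This follows from weak associativity [LL, Proposition 4.5.7]. Hence $C\cdot y$ is a submodule whenever $C$ is an ideal, possibly the whole algebra.
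* **(F3)** A simple module over a vertex superalgebra of countable dimension has only scalar endomorphisms (Dixmier's form of Schur's lemma).

We also use repeatedly that if a polynomial function of $s\in\mathbb Z^N$ takes values in a subspace, then its coefficients lie in that subspace. The idea of applying this to a product of two vector fields of fixed total degree appears in [BMZ], [BF2] and [LLZ].

**Lemma 2.1.** *Let $S$ be an $\mathcal L$-submodule of a $V'$-module.*

*(a) If $S$ is stable under the modes of all $q^r$, then $S$ is a $V'$-submodule.*

*(b) If $J\cdot y\subset S$, then $V'\cdot y\subset S$.*

*Proof.* (a) The states $q^r$ and $v^a=D_a(0)$ generate $H$, and

$$E^{pa}=(q^{-\epsilon_p})_{(-1)}\big(D_a(\epsilon_p)-q^{\epsilon_p}v^a\big).$$

So the $q^r$ and the $D_a(r)$, $a\ge1$, generate $V'$. Apply (F1).

(b) The space $J\cdot y$ is stable under the modes of $J$ by (F2). Since $[D_a(s)_{(m)},q^r_{(n)}]=r_aq^{r+s}_{(m+n)}$, the space $U(\mathcal L)(J\cdot y)\subset S$ is stable under the modes of all $q^r$. It contains $y$, so (a) applies. ∎

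## 3. The kernel of $\pi$

**Lemma 3.1.** *Let $C$ be a vertex algebra and $\mathcal W\subset H\otimes C$ a vertex subalgebra. Let $\Theta\subset C$ be a subspace such that $\Theta_{(n)}\Theta=0$ for $n\ge2$ and the span of $\Theta_{(1)}\Theta$ is $\Theta$. If $A\otimes\Theta\subset\mathcal W$, then $J\otimes\Theta\subset\mathcal W$.*

*Proof.* Let $R=\{f\in J: Af\otimes\Theta\subset\mathcal W\}$, so that $A\subset R$. Take $f\in R$, $x,y\in\Theta$ and $m\in\mathbb Z^N$. By (1), the element $(q^s\otimes x)_{(n)}(q^{m-s}f\otimes y)$ of $\mathcal W$ is polynomial in $s$. Its constant term and its coefficient of $s_a$ give

$$q^mf\otimes x_{(n)}y\in\mathcal W,\tag{3}$$

$$\sum_{j\ge1}\frac1j\,q^mu^a_{(-j)}f\otimes x_{(n+j)}y\in\mathcal W.\tag{4}$$

We prove $u^a_{(-k)}R\subset R$ by induction on $k\ge1$. Put $n=1-k$ in (4). The terms with $j>k$ vanish. The terms with $j<k$ lie in $\mathcal W$, by (3) applied to $u^a_{(-j)}f\in R$. Hence $q^mu^a_{(-k)}f\otimes x_{(1)}y\in\mathcal W$ for all $m,x,y$, which means that $u^a_{(-k)}f\in R$. Therefore $R=J$. ∎

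**Proposition 3.2.** *$K\cap V'\subset\mathcal U'$.*

*Proof.* We have $K\cap V'=H\otimes K_G$, where $K_G=\ker(G\to F^0)$ is the maximal ideal of $G$. It is zero for $N=1$, so let $N\ge2$.

Put $e=E^{1N}$. The ideal $K_G$ is generated by the singular vector $\theta=e_{(-1)}e$ [LL, Section 6.6]. Its lowest conformal weight is 2. Its weight 2 subspace is the simple $\mathfrak{gl}_N$-module $\Theta=U(\mathfrak{gl}_N)\theta$, of highest weight $2(\epsilon_1-\epsilon_N)$.

It follows that $\Theta_{(n)}\Theta=0$ for $n\ge2$, and that $\Theta_{(1)}\Theta$ spans a $\mathfrak{gl}_N$-submodule of $\Theta$. This submodule is nonzero, because $\theta_{(1)}=\sum_ie_{(i)}e_{(-i)}$ acts on $\Theta$ as $e_{(0)}^2\ne0$. So it equals $\Theta$.

Fix $m\in\mathbb Z^N$ and put $b=\sum_pm_pE^{pN}$. Then $[e,b]=m_Ne$ and $\operatorname{tr}(eb)=\operatorname{tr}(e^2)=0$. Also $Y(q^{j\epsilon_1},z)$ commutes with the modes of $v^N$. Hence, for $j\in\mathbb Z$,

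$$D_N(j\epsilon_1)_{(-1)}D_N(m-j\epsilon_1)=\big(v^N_{(-1)}+jm_Nu^1_{(-1)}+je_{(-1)}\big)\,q^m(v^N+b-je)+j^2m_Nq^mu^1e .$$

The coefficient of $j^2$ is $-q^m\theta$. Thus $A\otimes\theta\subset\mathcal U'$.

For $x\in\Theta$ we have

$$D_a(s)_{(0)}(q^{m-s}x)=(m_a-s_a)q^mx+\sum_ps_pq^mE^{pa}_{(0)}x .$$

So $\{x\in\Theta:A\otimes x\subset\mathcal U'\}$ is a $\mathfrak{gl}_N$-submodule, and it must be $\Theta$. Lemma 3.1 gives $J\otimes\Theta\subset\mathcal U'$. Lemma 2.1(b) then gives $H\otimes K_G\subset\mathcal U'$. ∎

## 4. The module $\Omega^{-1}$

**Proposition 4.1.** *The $\mathcal L$-module $\Omega^{-1}$ is generated by the vectors $\partial^j(q^r\psi^a)$.*

*Proof.* Let $\mathcal S$ be the submodule that they generate. It is stable under $\partial$, because $[\partial,D_a(r)_{(n)}]=-nD_a(r)_{(n-1)}$. By (2), $\mathbf d$ commutes with $\mathcal L$ and $\mathbf d\mathcal S\subset\pi(\mathcal U')$. So (F1) gives

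$$(\mathbf d\xi)_{(n)}\eta\in\mathcal S\qquad\text{for all }\xi,\eta\in\mathcal S,\ n\in\mathbb Z.\tag{5}$$

Write $\psi=\psi^1$, $v=v^1$, and $x_k=\partial^{k-1}u^1$ for $k\ge1$. For $f\in J$ put $f_0=q_1\,\partial f/\partial q_1$ and $f_k=\partial f/\partial x_k$, so that $v_{(k)}f=k!\,f_k$ for all $k\ge0$. Let

$$R=\{f\in J:f\psi\in\mathcal S\}\supset A.$$

It suffices to prove $R=J$. Indeed, Lemma 2.1(b) and the simplicity of $F^{-1}$ then give $\mathcal S\supset V'\cdot\psi=H\otimes F^{-1}$.

Let $\xi=f\psi$ and $\eta=g\psi$ with $f,g\in J$. Then $\mathbf d\xi=fv+(\mathbf df)\psi$, and the coefficient of $\partial^k\varphi^1$ in $\mathbf df$ is $f_k$. In $Y(\mathbf d\xi,z)\eta$ the only contractions are those of $v$ with $g$ and of $\partial^k\varphi^1$ with $\psi$. Thus

$$Y(\mathbf d\xi,z)\eta=(e^{z\partial}\mathbf d\xi)\,\eta+\sum_{k\ge0}\frac{k!}{z^{k+1}}\Big(g_k\,(e^{z\partial}f)\,\psi-(-1)^kg\,e^{z\partial}(f_k\psi)\Big).$$

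Using $\psi\psi=0$, we obtain

$$(\mathbf d\xi)_{(-1)}\eta=fgv\psi+\sum_{k\ge0}\frac1{k+1}\Big(g_k(\partial^{k+1}f)\psi-(-1)^kg\,\partial^{k+1}(f_k\psi)\Big),\tag{6}$$

$$\sum_{n\ge0}\frac{\lambda^n}{n!}(\mathbf d\xi)_{(n)}\eta=\sum_{k\ge0}g_k\big((\lambda+\partial)^kf\big)\psi-\sum_{k\ge0}g\,(-\lambda-\partial)^k(f_k\psi).\tag{7}$$

If $f,g\in R$, then (6) and all coefficients of (7) lie in $\mathcal S$, by (5).

*Step 1: $x_2\in R$.* Let $s,m\in\mathbb Z$. For $f=q_1^s$ and $g=q_1^{m-s}$, expression (6) equals

$$q_1^m\big(v\psi+(sm-2s^2)x_1\psi-s\,\partial\psi\big).$$

The coefficient of $s^2$ shows that $q_1^mx_1\in R$. For $f=q_1^sx_1$ and $g=q_1^{-s}$, expression (6) equals

$$x_1v\psi+\tfrac12\partial^2\psi-\tfrac32\,(sx_2+s^2x_1^2)\psi .$$

The coefficient of $s$ shows that $x_2\in R$.

*Step 2: $x_l\in R$ for all $l\ge2$.* For $f=x_2$ and $g=x_l$, the coefficient of $\lambda$ in (7) is

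$$l\,x_{l+1}\psi-2x_l\,\partial\psi=(l+2)\,x_{l+1}\psi-2\,\partial(x_l\psi).$$

The claim follows by induction on $l$.

*Step 3: $\partial R\subset R$.* Fix $g\in R$. The degree in $\lambda$ of the first sum in (7) is bounded independently of $f$. Take $f=x_l$ with $l$ large. The coefficient of $\lambda^{l-1}$ in (7) is then $\pm\, l\,g\,\partial\psi$. Hence $(\partial g)\psi=\partial(g\psi)-g\,\partial\psi\in\mathcal S$.

*Step 4: $AR\subset R$.* Fix $g\in R$ and $s\in\mathbb Z^N$. By Step 3, $f=\partial^lq^s$ lies in $R$. It satisfies $f_l=s_1q^s$ and $f_k=0$ for $k>l$. For large $l$, the coefficient of $\lambda^l$ in (7) is therefore $\pm s_1q^sg\psi$. So $q^sR\subset R$ whenever $s_1\ne0$. Every element of $\mathbb Z^N$ is a sum of two such vectors $s$, which proves the claim.

Finally, consider the subalgebra $\{f\in J:fR\subset R\}$. It contains $A$. It is stable under $\partial$, because $(\partial f)g=\partial(fg)-f\,\partial g$. Hence it equals $J$. Since $1\in R$, we get $R=J$. ∎

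## 5. Proof of Theorem A

If $\mathbf dy=0$, then $(\mathbf d\xi)_{(n)}y=\mathbf d(\xi_{(n)}y)$. So $\mathcal E=\mathbb C\mathbf 1\oplus\mathbf d\Omega^{-1}$ is a vertex subalgebra of $\Omega^0$. The sum is direct because all conformal weights of $\Omega^{-1}$ are positive.

By (2) we have $\pi(\mathcal U')\subset\pi(\mathcal U)\subset\mathcal E$. By Proposition 4.1, $\mathbf d\Omega^{-1}=\mathbf d\mathcal S\subset\pi(\mathcal U')$. Thus both images equal $\mathcal E$, and Proposition 3.2 gives

$$\mathcal U'=V'\cap\pi^{-1}(\mathcal E).$$

In particular $D'_0(r)\in\mathcal U'$, by (2). This is an analogue for all $N$ of the Sugawara-type formula [BMZ, (0.2)]. Together with (F1), it proves the last sentence of Theorem A.

It also gives $q^r\nu=D_0'(r)-D_0(r)\in\mathcal U$. The central charge is zero, so $\nu_{(1)}\nu=2\nu$ and $\nu_{(n)}\nu=0$ for $n\ge2$. Lemma 3.1 with $\Theta=\mathbb C\nu$ gives $J\otimes\nu\subset\mathcal U$, and Lemma 2.1(b) gives $V'\otimes\nu\subset\mathcal U$.

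Applying the modes of $\nu\in\mathcal U$, we get $V'\otimes\mathrm{Vir}_+\subset\mathcal U$, where $\mathrm{Vir}_+$ is the part of positive weight. Therefore

$$K=(K\cap V')\oplus(V'\otimes\mathrm{Vir}_+)\subset\mathcal U,$$

and $\mathcal U=\pi^{-1}(\mathcal E)$. ∎

## 6. Proof of Theorem B

Let $S\ne0$ be a $\mathcal D$-submodule of $M$. By (F1), it is stable under the modes of $\mathcal U$.

### The case where $K$ acts nontrivially

By the commutator formula, $\{y\in M:K\cdot y=0\}$ is a $V$-submodule. It is proper, so it is zero. For $0\ne y\in S$, the space $K\cdot y$ is then a nonzero $V$-submodule by (F2). Since $K\subset\mathcal U$, we get $M=K\cdot y\subset S$.

### The case where $K$ acts by zero

Now $M$ is a simple module over $H\otimes F^0$, and condition 2 holds.

*Step 1: the form of $M$.* For $\chi\in z^{-1}\mathbb C[z^{-1}]$, let $F^k_\chi$ be the space $F^k$ with $E^{ab}(z)$ replaced by $E^{ab}(z)+\delta_{ab}\chi(z)$. This leaves the action of $\widehat{\mathfrak{sl}}_N$ unchanged and shifts $I(z)$ by $N\chi(z)$. So $F^k_\chi$ is a simple $F^0$-module.

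The operator $I_{(0)}$ is a scalar on $M$ by (F3). Hence the $I_{(n)}$, $n\ge0$, have a nonzero joint eigenspace, and almost all of the eigenvalues vanish. This eigenspace is a module over the simple affine vertex algebra $L_1(\mathfrak{sl}_N)$. Every such module is a direct sum of modules $L(\Lambda_k)$ [DLM]. Under the modes of $I$, one summand generates a submodule isomorphic to some $F^k_\chi$.

Since $M$ is simple, it is a sum of copies of $F^k_\chi$. By (F3),

$$M\cong P\otimes F^k_\chi,\qquad P=\operatorname{Hom}_{F^0}(F^k_\chi,M),$$

and $P$ is a simple $H$-module.

If $\chi=j/z$ with $j\in\mathbb Z$, then $F^k_\chi\cong F^{k+Nj}$ and $M$ is exceptional. So the most singular term of $\chi$ is $cz^{-\ell-1}$, where

$$\text{either }\ \ell\ge1,\ c\ne0,\qquad\text{or }\ \ell=0,\ c\notin\mathbb Z.\tag{8}$$

*Step 2: operators that preserve $S$.* Fix an index $a$, omit it from $u,v,\varphi,\psi$, and write $E=E^{aa}$. The boson–fermion correspondence [K, Section 5.2] gives the following identity in $F^0[[w]]$:

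$$\mathbf 1+\sum_{j\ge0}\frac{w^{j+1}}{j!}(\partial^j\varphi)\psi=\exp\Big(\sum_{n\ge1}\frac{w^n}nE_{(-n)}\Big)\mathbf 1 .$$

On any module, the field of the right side is $:\!\exp\int_z^{z+w}E(\zeta)\,d\zeta\!:$, expanded in powers of $w$. Replacing $E$ by $E+\chi$ multiplies it by $\exp\int_z^{z+w}\chi$. Also,

$$\exp\Big(\int_z^{z+w}\chi\Big)\varphi(z+w)=e^{w(\partial_z+\chi)}\varphi(z).$$

So on $F^k_\chi$ the field of $(\partial^j\varphi)\psi$ is $:\!((\partial_z+\chi)^j\varphi(z))\,\psi(z)\!:$ plus a scalar Laurent polynomial.

By Theorem A, $S$ is stable under the modes of

$$\mathbf d\big((\partial^{j-1}u)\psi\big)=(\partial^{j-1}u)v+(\partial^j\varphi)\psi\qquad(j\ge1).$$

Let $\Delta\mapsto\Delta^\chi$ be the automorphism of the ring of differential operators $\mathbb C[z^{\pm1}][\partial_z]$ that fixes $z$ and sends $\partial_z$ to $\partial_z+\chi$. It follows that, for every $\Delta$ in this ring, $S$ is stable under

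$$\operatorname{Res}_z\Big(:\!(\Delta u(z))\,v(z)\!:+:\!\big((\Delta\partial_z)^\chi\varphi(z)\big)\psi(z)\!:\Big).\tag{9}$$

*Step 3: separating the two terms of (9).* We use polynomial interpolation, in the spirit of [Li]. Fix $y\in S$ and regard it as a vector of $P\otimes F$. Choose $\kappa\ge1$ such that $u_{(i)},v_{(i)},\varphi_{(i)},\psi_{(i)}$ kill $y$ for all $i\ge\kappa$.

Call $\Delta$ *negligible* if it maps $z^{-\kappa}\mathbb C[z]$ into $z^\kappa\mathbb C[z]$. In that case $\operatorname{Res}_z\big((\Delta z^{-i-1})z^{-j-1}\big)=0$ for $i,j<\kappa$. Consequently

$$\operatorname{Res}_z:\!(\Delta u)v\!:y=0,\qquad\operatorname{Res}_z:\!(\Delta\varphi)\psi\!:y=0 .$$

The operators $\vartheta=z^{\ell+1}\partial_z$ and $\vartheta^\chi=\vartheta+z^{\ell+1}\chi$ act triangularly on the finite-dimensional space $z^{-\kappa}\mathbb C[z]/z^\kappa\mathbb C[z]$. If $\ell\ge1$, their only eigenvalues are $0$ and $c$, respectively. If $\ell=0$, their eigenvalues lie in $\mathbb Z$ and $c+\mathbb Z$. By (8), the two spectra are disjoint and $\vartheta^\chi$ is invertible on this space.

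By the Chinese remainder theorem, there is a polynomial $p$ with $p(\vartheta)=0$ and $p(\vartheta^\chi)\vartheta^\chi=1$ on this space. Put $\Delta=z\,p(\vartheta)\,z^{\ell+1}$. Then both $\Delta$ and

$$(\Delta\partial_z)^\chi-z=z\big(p(\vartheta^\chi)\vartheta^\chi-1\big)$$

are negligible. So (9) sends $y$ to $\operatorname{Res}_z z:\!\varphi(z)\psi(z)\!:y$. Up to a scalar multiple of $y$, this is $E^{aa}_{(1)}y$.

Thus $S$ is stable under $I_{(1)}=\sum_aE^{aa}_{(1)}$. Since $[I_{(1)},D_a(r)_{(n)}]=r_aq^r_{(n)}$, it is stable under the modes of all $q^r$. Lemma 2.1(a) gives $S=M$. ∎

**Example 6.1.** The hypothesis "1 or 2" cannot be removed. Let $N=1$ and $\alpha\notin\mathbb Z$, and put

$$C=y_1^\alpha\,\mathbb C[y_1^{\pm1},y_2,y_3,\dots],\qquad C'=\mathbb C[y_1,y_2,\dots].$$

Let $I_{(n)}=\partial/\partial y_n$ and $I_{(-n)}=ny_n$ for $n\ge1$. Let $I_{(0)}$ be $\alpha$ on $C$ and $\alpha+1$ on $C'$, and let $\nu$ act by zero. Then $H\otimes C$ is a non-exceptional simple $V$-module.

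Define $\Psi(z):C\to C'((z))$ by

$$\Psi(z)\big(y_1^{\alpha+j}g(y_2,y_3,\dots)\big)=(-z)^{-j}(1-zy_1)^{\alpha+j}\,e^{\sum_n y_nz^n}\,g\Big(y_2-\frac{z^{-2}}2,\ y_3-\frac{z^{-3}}3,\dots\Big).$$

Direct differentiation gives $[I_{(n)},\Psi(z)]=z^n\Psi(z)$ and $\partial_z\Psi=\;:\!I\Psi\!:$. Put $\delta=\operatorname{Res}_zv(z)\Psi(z):H\otimes C\to H\otimes C'$. Wick's formula gives

$$[\delta,Y(D_1(r),z)]=r^2\,Y(q^r,z)\big(:\!I(z)\Psi(z)\!:-\,\partial_z\Psi(z)\big)=0 .$$

So $\ker\delta$ is an $\mathcal L$-submodule, and hence a $\mathcal D$-submodule by Theorem A. It is nonzero and proper, because $\delta(\mathbf 1\otimes y_1^\alpha)=0$ and $\delta(\mathbf 1\otimes y_1^{\alpha+1})=-v\otimes1$.

## 7. The exceptional modules

**Lemma 7.1.** *Let $\mathcal A$ be a $\mathbb Z$-graded vertex superalgebra of countable dimension with a differential $\mathbf d$ of degree 1. Let $M$ be a graded $\mathcal A$-module with a differential satisfying $[\mathbf d,a_{(n)}]=(\mathbf da)_{(n)}$. Suppose that $M$ is simple as an ungraded $\mathcal A$-module. Then*

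$$\mathbf dM^{k-1}\subset(\mathbf d\mathcal A^{-1})\cdot y\qquad\text{for every }0\ne y\in M^k .$$

*Proof.* Let $y'\in M^{k-1}$. We claim that there is a finite sum $\Xi$ of modes $a_{(n)}$ with $\Xi y=y'$ and $\Xi\,\mathbf dy=0$.

If $\mathbf dy=0$, this follows from (F2). Otherwise $y$ and $\mathbf dy$ are linearly independent. By (F3) and the Jacobson density theorem, $(y,\mathbf dy)$ then generates $M\oplus M$, and we apply (F2) to this module.

Replacing $\Xi$ by its component of degree $-1$ preserves both equations. Then $[\mathbf d,\Xi]$ is a sum of modes of elements of $\mathbf d\mathcal A^{-1}$, and $[\mathbf d,\Xi]y=\mathbf dy'$. ∎

### Proof of Theorem C

By Theorem A, the $\mathcal D$-submodules and the $\mathcal L$-submodules of $M^k$ coincide, and they are stable under the modes of $\mathbf d\Omega^{-1}$.

We have $[\mathbf d,u^1_{(n)}]=-n\varphi^1_{(n-1)}$. For $n\ll0$ this operator does not kill a given nonzero vector. So $\mathbf d\ne0$ on every $M^k$, which gives $B^k\ne0$ and $Z^k\ne M^k$.

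By (2), $\mathcal DZ^k\subset B^k$. Hence every subspace between $B^k$ and $Z^k$ is a submodule.

Conversely, let $S\subset M^k$ be a nonzero submodule. The Clifford module $F$ is simple, so $P\otimes F$ is a simple $\Omega$-module. Lemma 7.1 gives $S\supset B^k$. In particular, $B^k$ is simple for every $k$.

Suppose that $S\not\subset Z^k$. Then $\mathbf dS=B^{k+1}$, so $M^k=S+Z^k$. Each $y\in M^k$ equals $n^{-1}v^1_{(n)}u^1_{(-n)}y$ for $n\gg0$, and $v^1_{(n)}$ represents $t_0^nd_1$. Therefore

$$M^k=\mathcal LM^k\subset S+\mathcal LZ^k\subset S+B^k=S. \qquad ∎$$

### Proof of Theorem D

We first compute the cohomology, by the homotopy argument of [MSV]. By (2),

$$d_a=[\mathbf d,\psi^a_{(0)}],\qquad -d_0=\Big[\mathbf d,\Big(\sum_bu^b\psi^b\Big)_{(1)}\Big].$$

So the complex $M_\gamma^\bullet$ is exact in every weight $(\mu,n)\ne(0,0)$. The weight $(0,0)$ occurs only for $\gamma\in\mathbb Z^N$. In that weight the complex is $\Lambda[\varphi^1,\dots,\varphi^N]$ with zero differential. Hence

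$$\dim(M^j_\gamma)_{\mu,n}=\dim(B^j_\gamma)_{\mu,n}+\dim(B^{j+1}_\gamma)_{\mu,n}+\delta_{\mu,0}\delta_{n,0}\binom Nj.\tag{10}$$

By the Jacobi triple product identity, the character of $F$ is

$$\prod_{i\ge1}(1+\zeta\tau^{i-1})^N(1+\zeta^{-1}\tau^i)^N=\prod_{i\ge1}(1-\tau^i)^{-N}\sum_{\mathbf n\in\mathbb Z^N}\zeta^{|\mathbf n|}\tau^{\sum_a n_a(n_a-1)/2},$$

where $\zeta$ records the fermionic degree. For each $\mu$, the factor $H_\gamma$ contributes $\prod_i(1-\tau^i)^{-2N}$.

Take the alternating sum of (10) over $j\ge k$, which is finite for each $n$. Since $\sum_{j\ge k}(-1)^{j-k}\binom Nj=\binom{N-1}{k-1}$, we obtain the character formula.

It remains to identify $L(T^k_\gamma)$. The submodule generated by $T^k_\gamma$ is a quotient of the generalized Verma module, so any simple quotient of it is $L(T^k_\gamma)$. The eigenvalue of $-d_0$ on $T^k_\gamma$ is

$$e_k=\min_{|\mathbf n|=k}\sum_a n_a(n_a-1)/2 .$$

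We have $e_{k-1}>e_k$ for $k\le0$, and $e_{k+1}>e_k$ for $k\ge N$.

*Case $k<N$.* If $k<0$, then $Z^k=B^k$, and $T^k_\gamma\cap B^k=0$ because $e_{k-1}>e_k$. If $0\le k<N$, then $\mathbf d$ restricts to the classical de Rham differential on $T^k_\gamma$, which is nonzero. In both situations $T^k_\gamma\not\subset Z^k$. By Theorem C, $T^k_\gamma$ generates $M^k_\gamma$, whose simple quotient is $B^{k+1}_\gamma$.

*Case $k\ge N$.* Here $T^k_\gamma\subset Z^k$, because $e_{k+1}>e_k$. If $k>N$ or $\gamma\notin\mathbb Z^N$, then $Z^k=B^k_\gamma$ is simple. If $k=N$ and $\gamma\in\mathbb Z^N$, then $T^N_\gamma$ contains the non-exact vector $\varphi^1\cdots\varphi^N$. So it generates $Z^N$, which has the quotient $Z^N/B^N=\mathbb C$. ∎

For example, when $N=1$ and $k=0$ the formula gives $\tau+3\tau^2+8\tau^3+19\tau^4+\cdots$. The coefficients 3 and 8 agree with the dimensions computed directly in [BMZ, Propositions 3.2 and 3.5].

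## 8. Smooth affine varieties: proof of Theorem E

Cover $X$ by principal open sets $X_h$ with étale coordinates $x^1,\dots,x^N\in\mathcal O(X)$. After replacing $h$ by a power, we may assume that each $h\,\partial/\partial x^a$ is regular on $X$. Then

$$\frac{\partial}{\partial x^a}\big(h^j\mathcal O(X)\big)\subset h^{j-2}\mathcal O(X).\tag{11}$$

By [MSV, Section 3], $\Omega(X)$ embeds in $\Omega(X_h)$, and $\Omega(X_h)$ is described as in Section 2.1 with the following changes:

* $A$ is replaced by $\mathcal O(X_h)$;
* $u^a=\partial x^a$, $\varphi^a=\mathbf dx^a$ and $v^a_{(0)}=\partial/\partial x^a$;
* $Y(f,z)$ is obtained by expanding (1) in powers of $s$ and replacing $s^\alpha q^s$ by $\partial_x^\alpha f$.

For $\xi=\sum_a f_a\,\partial/\partial x^a$ we have $\iota_\xi=\sum_a f_a\psi^a$.

Let $\mathcal S(X)$ be the span of all vectors

$$(\mathbf d\iota_{\xi_1})_{(n_1)}\cdots(\mathbf d\iota_{\xi_{l-1}})_{(n_{l-1})}(\iota_{\xi_l})_{(n_l)}\mathbf 1,\qquad \xi_i\in\operatorname{Vect}X.\tag{12}$$

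We first prove that $\mathcal S(X)=\Omega^{-1}(X)$.

*Step 1: symbols.* Fix a conformal weight. In this weight, $\Omega^{-1}(X_h)$ is $\mathcal O(X_h)\otimes C$, where $C$ is a finite-dimensional space of polynomials in the $\partial^ju^a,\partial^jv^a,\partial^j\varphi^a,\partial^j\psi^a$.

Consider an expression (12) of this weight with $\xi_i=f_i\,\partial/\partial x^{a_i}$. It is a polydifferential operator $\mathsf B(f_1\otimes\cdots\otimes f_l)$ with constant coefficients in $C$. Its symbol $\sigma$ does not depend on $X$, and on the torus

$$\mathsf B(q^{s_1}\otimes\cdots\otimes q^{s_l})=q^m\sigma(s_1,\dots,s_l),\qquad s_i\in\mathbb Z^N,\quad m=s_1+\dots+s_l .$$

Eliminating $s_l$, write

$$\sigma=\sum_\alpha b_\alpha(m)\,s_1^{\alpha_1}\cdots s_{l-1}^{\alpha_{l-1}},\qquad b_\alpha\in C[m].$$

By Proposition 4.1, the vectors $b_\alpha(0)$, taken over all $\mathsf B$ and $\alpha$, span $C$.

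Give degree $1$ to $\partial^jv^a$, to $\partial^j\psi^a$, and to the coordinates of the $s_i$ and $m$. Give degree $-1$ to $\partial^ju^a$ and $\partial^j\varphi^a$. Then $\sigma$ is homogeneous of degree $l$, so each $b_\alpha$ is homogeneous. By the graded Nakayama lemma, finitely many of the $b_\alpha$ generate $C[m]$ as a $\mathbb C[m]$-module.

*Step 2: sections divisible by a high power of $h$.* For a function $\Phi$ on $(X_h)^l$, the expansion of $\sigma$ means that

$$\mathsf B(\Phi)=\sum_\alpha b_\alpha(\partial_x)\Big(\big(\partial_1^{\alpha_1}\cdots\partial_{l-1}^{\alpha_{l-1}}\Phi\big)\big|_{\rm diagonal}\Big),$$

where $\partial_i$ differentiates in the $i$-th factor. Fix $\alpha$ and an integer $\rho$ larger than the order of $\mathsf B$. Put

$$\Phi(p_1,\dots,p_l)=g(p_l)\prod_{i<l}\frac{(x(p_i)-x(p_l))^{\alpha_i}}{\alpha_i!}\left(1-\Big(1-\frac{h(p_i)}{h(p_l)}\Big)^{\rho}\right).$$

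The last factor in each term of the product equals 1 modulo the $\rho$-th power of the ideal of the diagonal. Hence $\mathsf B(\Phi)=b_\alpha(\partial_x)g$.

If $g\in h^{l\rho}\mathcal O(X)$, then $\Phi\in(h\mathcal O(X))^{\otimes l}$. All vector fields involved are then regular on $X$, so $b_\alpha(\partial_x)g\in\mathcal S(X)$.

By Step 1, each $c\in C$ is a finite sum $\sum b_\alpha(m)P_\alpha(m)$ with $P_\alpha\in\mathbb C[m]$. Thus $g\otimes c=\sum b_\alpha(\partial_x)P_\alpha(\partial_x)g$. Using (11), we conclude that

$$h^j\mathcal O(X)\otimes C\subset\mathcal S(X)\qquad\text{for }j\gg0 .$$

*Step 3: partition of unity.* Let $y\in\Omega^{-1}(X)$ have the chosen weight. The map $f\mapsto f_{(-1)}y$ is a differential operator from $\mathcal O(X_h)$ to $\mathcal O(X_h)\otimes C$. By Step 2 and (11), $f_{(-1)}y\in\mathcal S(X)$ for all $f\in h^{j'}\mathcal O(X)$, provided $j'$ is large.

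As $X_h$ runs over the cover, these ideals sum to $\mathcal O(X)$. So $y=\mathbf 1_{(-1)}y\in\mathcal S(X)$. This proves $\mathcal S(X)=\Omega^{-1}(X)$. Applying $\mathbf d$ to (12) gives the first assertion of Theorem E.

*Step 4: $\Omega(X)$ is a simple module over itself.* Let $y\ne0$ lie in a submodule, and write it in one chart. The nonnegative modes of the global sections $x^a$ and $\varphi^a$ are nonzero multiples of the partial derivatives in the variables $\partial^jv^a$ and $\partial^j\psi^a$. Applying them, we may assume that $y$ involves none of these variables.

If $y$ involves some $\partial^j\varphi^a$, take the largest $n$ with $\psi^a_{(n)}y\ne0$. Then $(h\psi^a)_{(n)}y=h\,\psi^a_{(n)}y\ne0$. Repeating this removes all the $\partial^j\varphi^a$.

If $y$ then involves some $\partial^ju^a$, take the largest $n\ge1$ with $v^a_{(n)}y\ne0$. Then $(\mathbf d(h\psi^a))_{(n)}y=h\,v^a_{(n)}y\ne0$. Repeating this produces a nonzero function.

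The functions in the submodule therefore form a nonzero ideal of $\mathcal O(X)$ that is stable under all vector fields. At a common zero of this ideal, all Taylor coefficients of its elements would vanish. This is impossible because $X$ is smooth and connected. So the submodule contains $\mathbf 1$ and equals $\Omega(X)$.

*Step 5: conclusion.* By the first assertion, (F1) and Lemma 7.1, every nonzero $\operatorname{Vect}(X)[t_0^{\pm1}]$-submodule of $\Omega^k(X)$ contains the submodule $\mathbf d\Omega^{k-1}(X)$. The latter is nonzero by the identity $[\mathbf d,u^1_{(n)}]=-n\varphi^1_{(n-1)}$, as in the proof of Theorem C. Hence it is the unique simple submodule. ∎

## References

Theorem numbers in [BF1] and [BMZ] refer to the arXiv versions.

[BB] S. Berman, Y. Billig, *Irreducible representations for toroidal Lie algebras*, J. Algebra 221 (1999).

[B1] Y. Billig, *A category of modules for the full toroidal Lie algebra*, Int. Math. Res. Not. (2006).

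[B2] Y. Billig, *Modules for a sheaf of Lie algebras on loop manifolds*, arXiv:1109.2172.

[BF1] Y. Billig, V. Futorny, *Representations of Lie algebra of vector fields on a torus and chiral de Rham complex*, Trans. Amer. Math. Soc. 366 (2014); arXiv:1108.6092.

[BF2] Y. Billig, V. Futorny, *Classification of irreducible representations of Lie algebra of vector fields on a torus*, J. Reine Angew. Math. 720 (2016); arXiv:1304.5458.

[BMZ] Y. Billig, A. Molev, R. Zhang, *Differential equations in vertex algebras and simple modules for the Lie algebra of vector fields on a torus*, Adv. Math. 218 (2008); arXiv:0707.0659.

[DLM] C. Dong, H. Li, G. Mason, *Regularity of rational vertex operator algebras*, Adv. Math. 132 (1997).

[K] V. Kac, *Vertex Algebras for Beginners*, 2nd ed., Amer. Math. Soc., 1998.

[LL] J. Lepowsky, H. Li, *Introduction to Vertex Operator Algebras and Their Representations*, Birkhäuser, 2004.

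[Li] H. Li, *On certain categories of modules for affine Lie algebras*, Math. Z. 248 (2004).

[LLZ] G. Liu, R. Lu, K. Zhao, *Irreducible Witt modules from Weyl modules and $\mathfrak{gl}_n$-modules*, J. Algebra 511 (2018); arXiv:1612.00315.

[MS] F. Malikov, V. Schechtman, *Chiral de Rham complex. II*, arXiv:math/9901065.

[MSV] F. Malikov, V. Schechtman, A. Vaintrob, *Chiral de Rham complex*, Comm. Math. Phys. 204 (1999); arXiv:math/9803041.
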